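\documentclass[letterpaper]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\proj}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Short proofs of the theorems of Paul and Evain on fat points in $\proj^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Paul's theorem on exceptional
partitions of monomials and of the result to which he applied it, Evain's
theorem on hypersurfaces with $s^n$ general points of equal multiplicity in
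$\proj^n$. The first follows from one identity between alternating forms. For
the second we move a grid of roots of unity in the diagonal direction and
compare coefficients once. This treats all dimensions together, with no base
cases, and gives explicit points.
\end{abstract}

\vskip18pt

Fix a field $\K$ of characteristic $0$, a degree $d$, and multiplicities
$\mathbf m=(m_1,\ldots,m_r)$. The forms of degree $d$ on $\proj^n$ that vanish
to order at least $m_i$ at the $i$th of $r$ general points make up a vector
space $V^n(d,\mathbf m)$. Counting conditions gives
$$\dim V^n(d,\mathbf m)\geq
\max\left\{0,\;\binom{d+n}{n}-\sum_{i=1}^r\binom{m_i+n-1}{n}\right\},$$
and the system is called \emph{non-special} when equality holds. Proving
non-speciality therefore means bounding this dimension from above.

For $n=2$ and $r\geq10$ equal multiplicities $m$, Nagata \cite{Nagata}
conjectured that the space is zero when $d\leq m\sqrt r$, and he proved this for
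square $r$. The square case was later refined by degeneration methods in
\cite{CM,Evain2,Roe}. The whole conjecture was proved by OpenAI in 2026
\cite{OpenAI}; see the accounts of Tevelev \cite{Tevelev}, Ito \cite{Ito} and
Matsumoto \cite{Matsumoto}.

For $n\geq3$ the analogous conjecture is due to Iarrobino \cite{Iarrobino}.
Evain \cite{Evain} showed that for $r=s^n$ with $n,s\geq2$ the space is zero
when $d\leq sm$, except for three pairs $(n,s)$. The difficulty lies in the
degree $d=sm$, since lower degrees are excluded by the well-known multiplicity
bound on a grid \cite[Lemma 2.7]{DKSS}. The recent computation of Seshadri
constants in higher dimensions \cite[Theorem 1.1]{Ito} does not by itself
exclude $d=sm$ either. Evain collides the fat points in the Hilbert scheme,
specializes the resulting staircase several times, and argues by induction on
$n$ from base cases in dimensions $2$, $3$ and $4$.

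Building on the reduction method of Dumnicki and Jarnicki \cite{Dumnicki,DJ},
Paul \cite{Paul} obtained upper bounds from certain partitions of the monomial
basis. His main theorem is \cite[Theorem 2.4]{Paul}, and its iterated form is
\cite[Theorem 3.4]{Paul}. With these he sketched a second proof of Evain's
theorem \cite[Theorem 5.3]{Paul}, by an induction with the same base cases. We
prove all three statements in full.

Section \ref{setup} fixes notation. In Sections \ref{partitions} and
\ref{reduction} we prove Paul's two theorems. As in the work of Dumnicki and
Paul, the hypothesis is used to find a monomial that cannot cancel. Paul then
adjoins a maximal nonsingular minor for the remaining points and follows that
monomial through two nested Laplace expansions of the enlarged determinant. We
show that this step is unnecessary, because the bound holds with an arbitrary
subspace in place of the remaining points.

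Section \ref{powers}, which is independent of Sections \ref{partitions} and
\ref{reduction}, contains the larger simplification: a one-page proof of Evain's
theorem by linear algebra. The limit taken there is a deformation to the normal
cone, written in coordinates. This device is standard, and the closest uses we
know move points off a plane curve \cite{OpenAI},
\cite[Proposition 4.1]{Tevelev}, \cite[Proposition 4.1]{Matsumoto}. What appears
to be new is to apply it to a finite grid, where the limit problem is settled by
the elementary Lemma \ref{limit}.

\section{Linear Algebra Preliminaries}\label{setup}

For a multi-index $\mathbf a$, let $|\mathbf a|$ be the sum of its entries. The
set $D(d)=\{\mathbf a\in\N^{n+1}:|\mathbf a|=d\}$ indexes the monomials
$\mathbf{X^a}$ of degree $d$ in $X_0,\ldots,X_n$. For $D\subseteq D(d)$, let
$V_D$ be the span of the $\mathbf{X^a}$ with $\mathbf a\in D$. Let
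$V_D(m_1p_1,\ldots,m_rp_r)$ be the subspace of forms with multiplicity at least
$m_i$ at $p_i$ for each $i$, meaning that their partial derivatives of order
less than $m_i$ vanish there.

\begin{lemma}\label{rank}
Let $A$ be a matrix of polynomials over $\K$, of rank $\rho$ over the field of
rational functions. Every evaluation of $A$, at a point with coordinates in any
extension of $\K$, has rank at most $\rho$. The rank equals $\rho$ outside the
zero set of some nonzero polynomial.
\end{lemma}

\begin{proof}
Some minor of size $\rho$ is a nonzero polynomial, and all larger minors vanish
identically.
\end{proof}

Thus $\dim V_D(m_1p_1,\ldots,m_rp_r)$ is constant for general points. We write
$\dim V_D(\mathbf m)$ for this value. Any particular choice of points, over any
extension of $\K$, gives an upper bound for it.

Put $U_i=\{(i,\mathbf b):\mathbf b\in D(m_i-1)\}$ and
$U=U_1\cup\cdots\cup U_r$. Taylor expansion in an affine chart shows that $p_i$
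imposes at most $\binom{m_i+n-1}{n}=\#U_i$ conditions. Hence
$\dim V_D(\mathbf m)\geq\max\{0,\#D-\#U\}$, and the triple $(n,D,\mathbf m)$ is
\emph{non-special} if equality holds.

Let $\mathbf P_1,\ldots,\mathbf P_r$ be disjoint $(n+1)$-tuples of
indeterminates. For $u=(i,\mathbf b)\in U$ and $f\in V_D$, set
$$\ell_u(f)=(\partial^{\mathbf b}f)(\mathbf P_i).$$
Then $\ell_u(\mathbf{X^a})$ is a scalar multiple, possibly zero, of
$\mathbf P_i^{\mathbf a-\mathbf b}$. Fix orderings of $U$ and $D$. For subsets
$U'\subseteq U$ and $C\subseteq D$ of equal size, write
$$\det(U',C)=\det\big(\ell_u(\mathbf{X^a})\big)_{u\in U',\,\mathbf a\in C},$$
the empty determinant being $1$.

\section{Exceptional Partitions}\label{partitions}

Fix $U'\subseteq U$ and put $U'_i=U'\cap U_i$. For $C\subseteq D$ with
$\#C=\#U'$, let $\mathcal P(U',C)$ consist of the ordered partitions
$\mathbf F=(F_1,\ldots,F_r)$ of $C$ with $\#F_i=\#U'_i$. Laplace expansion along
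the blocks of rows $U'_i$ reads
\begin{equation}\label{laplace}
\det(U',C)=\sum_{\mathbf F\in\mathcal P(U',C)}\pm\,\sigma(\mathbf F),
\qquad\sigma(\mathbf F)=\prod_{i=1}^r\det(U'_i,F_i).
\end{equation}
By the form of the entries, $\sigma(\mathbf F)$ is a scalar multiple of
\begin{equation}\label{monomial}
\prod_{i=1}^r\mathbf P_i^{\mathbf a_i(\mathbf F)-\mathbf b_i},
\qquad\text{where}\quad
\mathbf a_i(\mathbf F)=\sum_{\mathbf a\in F_i}\mathbf a,\quad
\mathbf b_i=\sum_{(i,\mathbf b)\in U'_i}\mathbf b.
\end{equation}

\begin{definition}[Paul]\label{exceptional}
Let $D'\subseteq D$ with $\#D'=\#U'$. A partition
$\mathbf E\in\mathcal P(U',D')$ is \emph{exceptional} for $(n,D,\mathbf m)$ with
respect to $(U',D')$ if $\sigma(\mathbf E)\neq0$, while $\sigma(\mathbf F)=0$
for every other partition $\mathbf F\in\mathcal P(U',C)$, with $C\subseteq D$,
that satisfies $\mathbf a_i(\mathbf F)=\mathbf a_i(\mathbf E)$ for all $i$.
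\end{definition}

The second inequality below is \cite[Theorem 2.4]{Paul}.

\begin{theorem}\label{main}
Let $0\leq k\leq r$ and $U'\subseteq U_{k+1}\cup\cdots\cup U_r$. Assume that
$(n,D,\mathbf m)$ has an exceptional partition $\mathbf E$ with respect to
$(U',D')$. Given any subspace $W\subseteq V_D$, general points
$p_{k+1},\ldots,p_r$ satisfy
\begin{equation}\label{subspace}
\dim\big(W\cap V_D(m_{k+1}p_{k+1},\ldots,m_rp_r)\big)
\leq\dim\big(W\cap V_{D\smallsetminus D'}\big).
\end{equation}
Consequently
\begin{equation}\label{paul}
\dim V_D(m_1,\ldots,m_r)\leq\dim V_{D\smallsetminus D'}(m_1,\ldots,m_k).
\end{equation}
\end{theorem}

The case $k=0$ gives a criterion for non-speciality.

\begin{corollary}
If $(n,D,\mathbf m)$ has an exceptional partition with respect to $(U',D')$,
then $\dim V_D(\mathbf m)\leq\#D-\#D'$. If moreover $\#D'=\min\{\#D,\#U\}$, then
the triple is non-special.
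\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=\#D'$. For $f\in V_D$, let $Lf$ be the column $(\ell_u(f))_{u\in U'}$,
and let $\pi f\in\K^c$ be the column of coefficients of $f$ indexed by $D'$.
Write $[\mu]$ for the coefficient of the monomial $\mu$ occurring in
$\sigma(\mathbf E)$. There is a scalar $\kappa\neq0$ such that, for all
$f_1,\ldots,f_c\in V_D$,
\begin{equation}\label{identity}
[\mu]\det(Lf_1,\ldots,Lf_c)=\kappa\det(\pi f_1,\ldots,\pi f_c).
\end{equation}
Indeed, both sides are alternating and $\K$-multilinear, so it suffices to test
them on the monomials indexed by a $c$-element set $C\subseteq D$. The left side
is then $[\mu]\det(U',C)$. By \eqref{laplace}, \eqref{monomial} and Definition
\ref{exceptional}, this is nonzero for $C=D'$ and zero otherwise.

Choose $f_1,\ldots,f_q\in W$ whose images form a basis of $\pi(W)$, and
$f_{q+1},\ldots,f_c\in V_D$ whose images complete it to a basis of $\K^c$. By
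\eqref{identity}, $\det(Lf_1,\ldots,Lf_c)$ is a nonzero polynomial. So at general
$p_{k+1},\ldots,p_r$ the map $L$ has rank at least $q$ on $W$, and its kernel in
$W$ has dimension at most
$$\dim W-q=\dim(W\cap\ker\pi)=\dim(W\cap V_{D\smallsetminus D'}).$$
That kernel contains the space on the left of \eqref{subspace}, which proves
\eqref{subspace}. For \eqref{paul}, take $W=V_D(m_1p_1,\ldots,m_kp_k)$ with
$p_1,\ldots,p_k$ general, and use Lemma \ref{rank}.
\end{proof}

\section{Iterated Reduction}\label{reduction}

For completeness we deduce \cite[Theorem 3.4]{Paul}, in the same way as Paul
does. He calls the data in its hypothesis a \emph{generalized reduction
algorithm}.

\begin{theorem}\label{iterated}
Let $0=r_0<\cdots<r_h=r$ and $D_0\subseteq\cdots\subseteq D_h=D$. Assume that
for each $i=1,\ldots,h$ there are sets $D_i\subseteq G_i\subseteq D(d)$ and
$U^{(i)}\subseteq U_{r_{i-1}+1}\cup\cdots\cup U_{r_i}$ such that
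$(n,G_i,(m_1,\ldots,m_{r_i}))$ has an exceptional partition with respect to
$(U^{(i)},G_i\smallsetminus D_{i-1})$. Then $\dim V_D(\mathbf m)\leq\#D_0$.
Hence $(n,D,\mathbf m)$ is non-special if $\#D_0=\max\{0,\#D-\#U\}$.
\end{theorem}

\begin{proof}
The inclusion $D_i\subseteq G_i$ and \eqref{paul} give
$$\dim V_{D_i}(m_1,\ldots,m_{r_i})\leq\dim V_{G_i}(m_1,\ldots,m_{r_i})
\leq\dim V_{D_{i-1}}(m_1,\ldots,m_{r_{i-1}}).$$
Chain these inequalities for $i=h,\ldots,1$.
\end{proof}

\section{Non-speciality for $s^n$ Points}\label{powers}

We work in the affine chart $X_0=1$, with coordinates $x=(x_1,\ldots,x_n)$, so
that forms of degree $d$ become polynomials of degree at most $d$. By Lemma
\ref{rank} we may assume that $\K$ contains the $s$th roots of unity. Consider
the grid of $s^n$ points
$$\Gamma=\{\zeta\in\K^n:\zeta_1^s=\cdots=\zeta_n^s=1\}.$$
The last sentence of the next theorem is Evain's result \cite{Evain}, in the
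form given in \cite[Theorem 5.3]{Paul}.

\begin{theorem}\label{evain}
Let $n\geq2$, $s\geq\max\{2,6-n\}$ and $m\geq1$. For all but finitely many
$t\in\K$, no nonzero polynomial of degree at most $sm$ has multiplicity at least
$m$ at each of the points
$$p_\zeta=\zeta+\frac{t}{\zeta_1\cdots\zeta_n}\,(1,\ldots,1),
\qquad\zeta\in\Gamma.$$
Consequently, if $\mathbf m$ consists of $s^n$ entries equal to $m$ and
$d\leq sm$, then $V^n(d,\mathbf m)=0$ and $(n,D(d),\mathbf m)$ is non-special.
\end{theorem}

Call a polynomial \emph{reduced} if its degree in each $x_j$ is less than $s$.
Its coefficients may involve further variables $y=(y_1,\ldots,y_n)$. A reduced
polynomial that vanishes for every $x\in\Gamma$ is zero, as one sees by counting
roots in one $x_j$ at a time.

The hypothesis on $n$ and $s$ gives $(n-1)(s-1)\geq3$, that is, $n(s-1)-1>s$.
Therefore
$$w_j(x)=\frac{(x_1\cdots x_n)^{s-1}}{x_j},\qquad j=1,\ldots,n,$$
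are distinct reduced monomials of degree greater than $s$. This is our only use
of the hypothesis. Put $w=(w_1,\ldots,w_n)$, and let $T$ be the span of the
reduced monomials $x^{\mathbf a}y^{\mathbf b}$ with
$|\mathbf a|+s|\mathbf b|\leq sm$, where now $\mathbf a,\mathbf b\in\N^n$.

\begin{lemma}\label{limit}
Let $\Phi(x,y)\in T$. Suppose that for each $\zeta\in\Gamma$ the polynomial
$\Phi(\zeta,y)\in\K[y]$ has multiplicity at least $m$ at $y=w(\zeta)$. Then
$\Phi=0$.
\end{lemma}

\begin{proof}
Sort the terms of $\Phi$ by their degree in $y$. By the definition of $T$,
$$\Phi=Q(y)+R(x,y)+(\text{terms of degree less than $m-1$ in $y$}),$$
where $Q$ is homogeneous of degree $m$ and free of $x$, while $R$ is homogeneous
of degree $m-1$ in $y$ and has degree at most $s$ in $x$.

Since $\Phi(\zeta,y)$ has degree at most $m$, its Taylor expansion at $w(\zeta)$
contains only terms of degree exactly $m$. Thus
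\begin{equation}\label{cone}
\Phi(\zeta,y)=Q\big(y-w(\zeta)\big)\qquad(\zeta\in\Gamma).
\end{equation}
Comparing the terms of degree $m-1$ in $y$ shows that
$$R(x,y)+\sum_{j=1}^n w_j(x)\,\frac{\partial Q}{\partial y_j}(y)$$
vanishes for every $x\in\Gamma$. This polynomial is reduced, so it is zero. The
monomial $w_j$ has degree greater than $s$ and so does not occur in $R$. Taking
its coefficient gives $\partial Q/\partial y_j=0$ for each $j$, whence
$Q=\frac1m\sum_j y_j\,\partial Q/\partial y_j=0$. By \eqref{cone}, the reduced
polynomial $\Phi$ now vanishes for every $x\in\Gamma$, so $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evain}]
We perform arithmetic on $n$-tuples coordinatewise, so that
$x^s=(x_1^s,\ldots,x_n^s)$ and $p_\zeta=\zeta\,(1+t\,w(\zeta))$. The tuple
$$g_t(y)=\frac{(1+ty)^s-1}{st}$$
is polynomial in $t$ and $y$, and $g_0(y)=y$. Impose the following conditions on
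$\Phi\in T$, for all $\zeta\in\Gamma$:
\begin{equation}\label{system}
\Phi\big(\zeta(1+ty),\,g_t(y)\big)
\text{ has multiplicity at least $m$ at $y=w(\zeta)$.}
\end{equation}
They form a homogeneous linear system in the coefficients of $\Phi$, whose
matrix has entries in $\K[t]$. At $t=0$ its only solution is $\Phi=0$, by Lemma
\ref{limit}. By Lemma \ref{rank} the same holds for all but finitely many $t$.
Fix such a value $t\neq0$.

Let $f(x)$ have degree at most $sm$ and multiplicity at least $m$ at every
$p_\zeta$. Write each monomial of $f$ as $x^{\mathbf a}(x^s)^{\mathbf b}$ with
$x^{\mathbf a}$ reduced, and replace it by $x^{\mathbf a}(1+sty)^{\mathbf b}$.
This produces $\Phi\in T$ with
$$\Phi\Big(x,\frac{x^s-1}{st}\Big)=f(x).$$
Substituting $x=\zeta(1+ty)$ and using $\zeta^s=1$, we get
$$\Phi\big(\zeta(1+ty),\,g_t(y)\big)=f\big(\zeta(1+ty)\big).$$
The affine change of coordinates $y\mapsto\zeta(1+ty)$ sends $w(\zeta)$ to
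$p_\zeta$, so $\Phi$ satisfies \eqref{system}. Hence $\Phi=0$, and so $f=0$.

The statement for general points follows from Lemma \ref{rank}.
\end{proof}

\begin{remark}
The matrix of \eqref{system} has entries in $\overline{\Q}[t]$, so the excluded
values of $t$ are algebraic numbers. A transcendental $t$ therefore gives one
configuration that works for every $m$.
\end{remark}

\begin{remark}
The hypothesis cannot be weakened. The pairs with $n,s\geq2$ that it omits are
$(n,s)=(2,2)$, $(2,3)$ and $(3,2)$. For these $\binom{n+s}{n}>s^n$, so some
nonzero form of degree $s$ vanishes at any $s^n$ given points. Its $m$th power
has degree $sm$ and multiplicity at least $m$ at each of them.
\end{remark}

\end{document}
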